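\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Proof of Limit Induced Chaos and Multiple Attractors\\ in a Power System Model with Hard Excitation Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper proves that an excitation limiter can produce strange attractors, arbitrarily many successive period doublings and arbitrarily many coexisting stable limit cycles. The limiter is treated exactly and the system may have any number of states. The result holds for a high gain regulator operating close to its ceiling, under explicit conditions on the transfer function from field voltage to terminal voltage. The attractors lie arbitrarily close to a stable operating point, inside a region where every solution converges to that point if the limiter is removed. The conditions are verified for a three node power system with both the one axis and the two axis generator models.
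\end{abstract}

\section{Introduction}
Excitation limits have long been suspected of causing chaos in power systems. Ji \& Venkatasubramanian [1996] observed such chaos in simulations of a single machine system. Kavasseri \& Padiyar [2001] replaced the limiter of a three node system by a smooth function, and found period doublings and two coexisting attractors by numerical continuation. They left a formal theory as an open task. Reddy \& Hiskens [2005] computed limit induced cycles without smoothing. Recently, Benedetti {\em et al.} [2026] showed in a converter model that smoothing a limiter can create Hopf bifurcations and change their type. All these studies are numerical. The analytical proof of chaos by Kopell \& Washburn [1982] concerns swing equations without an exciter.

The arrival of an equilibrium at a limit is called a limit induced bifurcation (Dobson \& Lu [1992]), or a boundary equilibrium bifurcation (di Bernardo {\em et al.} [2008]). At such bifurcations, Simpson [2016] found a chaotic attractor numerically, Glendinning [2018] obtained Shilnikov chaos in discontinuous systems with sliding, and Tang {\em et al.} [2024] analyzed multiple limit cycles in impacting systems. For three dimensional piecewise linear equations, Shilnikov orbits were exhibited by Arneodo {\em et al.} [1982], and horseshoes were proved to exist by Llibre {\em et al.} [2007]. We know of no earlier proof that an excitation limit produces a chaotic attractor, or an unbounded number of stable cycles.

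In this paper we prove both, for the exact limiter and the full nonlinear model. The main step is a closed form construction of a saddle-focus homoclinic orbit in any dimension. It gives the exciter time constant at which the orbit occurs, and explicit formulas for all the nondegeneracy coefficients. The analysis near this orbit uses ideas of Shilnikov [1970] and Ovsyannikov \& Shilnikov [1987], and the rescaling method described in Palis \& Takens [1993]. Section 2 sets up the model. Section 3 states and proves the results, and applies them to the three node system. Their scope is discussed in Sec.~4, and Sec.~5 concludes the paper.

\section{System Modeling}
We use the system of Kavasseri \& Padiyar [2001]. A generator feeds a load bus through an admittance $\hat Y_1$. The load bus is tied through $\hat Y_2$ to an infinite bus of unit voltage. The data are listed in Appendix A.

\subsection{Generator, Network and Load Models}
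The two axis generator model is
\begin{align}
\dot\delta&=\omega_Bs_m, & 2H\dot s_m&=P_m-d\,s_m-v_qi_q-v_di_d,\nonumber\\
T'_{do}\dot E'_q&=-E'_q+(x_d-x'_d)i_d+E_{fd}, & T'_{qo}\dot E'_d&=-E'_d-(x_q-x'_q)i_q,\label{gen}\\
v_q&=E'_q+x'_di_d, & v_d&=E'_d-x'_qi_q.\nonumber
\end{align}
Setting $T'_{qo}=0$ gives the one axis model. With load voltage $V_L\angle\delta_L$ and $\psi=\delta-\delta_L$, the network and load equations are
\begin{align}
v_q+jv_d&=V_Le^{-j\psi}+(i_q+ji_d)/\hat Y_1,\nonumber\\
P+jQ&=V_Le^{-j\psi}(i_q-ji_d)+\hat Y_2^*\,(V_Le^{j\delta_L}-V_L^2),\label{net}\\
P&=P_{ld}+P_o+p_1\dot\delta_L+p_2\dot V_L+p_3V_L,\nonumber\\
Q&=Q_{ld}+Q_o+q_1\dot\delta_L+q_2V_L+q_3V_L^2.\nonumber
\end{align}
The terminal voltage is $V_t=(v_q^2+v_d^2)^{1/2}$. Eliminating the algebraic variables gives
\begin{equation}
\dot x=f(x)+bE_{fd},\qquad V_t=v(x),\qquad x\in\mathbb R^m,\label{plant}
\end{equation}
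where $b$ is a constant vector and $m=5$ or $6$. The general theory below allows any $m$ and any analytic $f$ and $v$, depending analytically on their parameters.

\subsection{Excitation System}
The regulator has one time constant and a windup limiter with ceiling $\bar E>0$:
\begin{equation}
T_A\dot E_{fdx}=-E_{fdx}+K_A(V_{ref}-V_t),\qquad E_{fd}=\max\{-\bar E,\min\{E_{fdx},\bar E\}\}.\label{avr}
\end{equation}
The system {\em without limiter} has $E_{fd}=E_{fdx}$ instead.

\subsection{Derivation of the Model near the Ceiling}
Let $f(x_0)+b\bar E=0$, and define
\[
A=f'(x_0),\qquad c=v'(x_0),\qquad a=1/T_A,\qquad h=K_A\bigl(V_{ref}-v(x_0)\bigr)-\bar E .
\]
The limit induced bifurcation occurs at $h=0$. For $h>0$, the point $S=(x_0,\bar E+h)$ is an equilibrium with saturated field voltage. We make the scaling customary at a boundary equilibrium, $x=x_0+h\xi/K_A$ and $E_{fdx}=\bar E+hy$. For bounded $(\xi,y)$ and small $h>0$ the lower limit is inactive, and Eqs.~(\ref{plant}) and (\ref{avr}) become exactly
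\begin{equation}
\dot\xi=A\xi+K_Ab\min(y,0)+hf_1,\qquad \dot y=a(1-y-c\xi)+hf_2.\label{sc}
\end{equation}
Here $f_1$ and $f_2$ are analytic in $(\xi,a,h)$ and vanish to second order at $\xi=0$. The equilibrium $S$ is now $(0,1)$. We write $\Pi$ for the switching plane $y=0$.

\medskip\noindent{\bf Remarks}\\
Equation (\ref{sc}) is Lipschitz, and it is piecewise linear at $h=0$. Along a finite orbit segment that meets $\Pi$ only transversally, the passage from $\Pi$ to $\Pi$ is a composition of analytic Poincar\'e maps. It is therefore a diffeomorphism onto its image and depends analytically on $a$ and $h$, including at $h=0$.

\section{Bifurcations}
We take $a$ as the bifurcation parameter. The transfer function from $E_{fd}$ to $V_t$ is written as
\[
c(sI-A)^{-1}b=cb\,\frac{N(s)}{D(s)},\qquad D(s)=\det(sI-A).
\]
We assume $cb>0$, so that $N$ is monic of degree $m-1$. The conditions are as follows.
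\begin{itemize}
\item[(H1)] $D$ has simple roots $\lambda>0$ and $s_\pm=-\sigma\pm j\omega$, with $\omega>0$, $\lambda/2<\sigma<\lambda$ and $N(s_+)\ne0$. Its other roots have real parts less than $-\sigma$.
\item[(H2)] With $p=N(\lambda)/D'(\lambda)$, the number $a_*=\lambda(2p-1)$ exceeds $\sigma$.
\item[(H3)] Let $g(t)$ be the impulse response of $N(s)/[(s+a_*)D(s)]$. Then $\gamma(t)=e^{\lambda t}-2\lambda g(t)$ satisfies $\gamma(t)<1$ for all $t>0$.
\item[(H4)] All roots of $N$ have negative real parts, and $\Sigma_D-\Sigma_N<a_*$, where $\Sigma$ denotes the sum of the roots.
\end{itemize}
By the choice of $a_*$, the term $e^{\lambda t}$ cancels in $\gamma$. Thus $\gamma$ decays, with $\gamma(0)=1$ and $\gamma'(0)=-\lambda$.

As in Mora \& Viana [1993], a {\em strange attractor} of a Poincar\'e map is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. A {\em horseshoe} is a hyperbolic set conjugate to the full shift on two symbols.

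\begin{theorem}\label{main}
Assume (H1)--(H4). For every sufficiently large $K_A$ there is a number $a_K=a_*+O(K_A^{-1/2})$ with the following property. Fix an integer $n\ge1$ and a sufficiently small open interval $I$ containing $a_K$. Then, for all sufficiently small $h>0$, the system (\ref{plant}), (\ref{avr}) satisfies:
\begin{itemize}
\item[(a)] For every $a\in I$ there is an exponentially stable operating point $S_o$ with $E_{fd}<\bar E$. Without the limiter, $S_o$ attracts a neighborhood of $(x_0,\bar E)$ that does not depend on $h$ or $a$.
\item[(b)] For some $a\in I$, the saddle-focus $S$ has a homoclinic orbit. For $a$ in a subinterval of $I$ there is a horseshoe.
\item[(c)] As $a$ varies in $I$, a stable limit cycle undergoes at least $n$ successive supercritical period doublings.
\item[(d)] For a set of $a\in I$ of positive Lebesgue measure there is a strange attractor.
\end{itemize}
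Suppose also that $\sigma/\lambda$ has a nonzero derivative with respect to some parameter $\eta$ of Eq.~(\ref{plant}), at its nominal value $\eta_0$. Then:
\begin{itemize}
\item[(e)] There are values $(a,\eta)$ arbitrarily close to $(a_K,\eta_0)$ at which, for all sufficiently small $h>0$, at least $n$ exponentially stable limit cycles coexist with $S_o$.
\end{itemize}
The invariant sets in (b)--(e) lie within a distance $O(h)$ of $S_o$.
\end{theorem}

\begin{theorem}\label{three}
Consider the three node system with the data of Appendix A, at the equilibrium with $V_L=0.9$, $\delta_L=0$, $\delta=\arccos0.28$ and $E_{fd}=\bar E=5$. For both generator models, all the hypotheses of Theorem \ref{main} hold, with the damping $d$ as $\eta$. The critical time constant $1/a_*$ is about $0.134$ s for the one axis model and $0.155$ s for the two axis model.
\end{theorem}

Theorem \ref{main} is proved in Secs.~3.1--3.4, and Theorem \ref{three} in Secs.~3.5 and 3.6.

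\subsection{Without Limiter}
At $h=0$ the characteristic polynomial is $(s+a)D(s)+\kappa N(s)$, where $\kappa=aK_A\,cb$. As $K_A\to\infty$, $m-1$ of its roots tend to those of $N$. The substitution $s=\sqrt\kappa\,\zeta$ shows that the other two form a conjugate pair with $\zeta\to\pm j$. The sum of all the roots is $\Sigma_D-a$, so the real part of this pair tends to $(\Sigma_D-\Sigma_N-a)/2$. By (H4), all roots lie in the left half plane for large $K_A$, uniformly for $a$ near $a_*$.

Fix such a gain. The equilibrium continues to an equilibrium $S_o$ for small $h$. One quadratic Lyapunov function, centered at $S_o$, serves for all small $h$ and all $a$ in a small interval. This gives the fixed region of attraction. As $h\to0$, the $y$ coordinate of $S_o$ tends to $[1+K_A\,cb\,N(0)/D(0)]^{-1}$. This is negative for large $K_A$, because $N(0)>0>D(0)$. Hence $S_o$ is below the ceiling, and it is also a stable equilibrium of the system with limiter. This proves (a).

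\subsection{With Limiter}
In Lemmas \ref{refl}--\ref{many} we set $h=0$ in Eq.~(\ref{sc}). Let $\epsilon=K_A^{-1/2}$. An orbit starting on $\Pi$ with $c\xi>1$ enters the unsaturated region $y<0$. At high gain it is thrown back, much as a stiff spring produces an elastic impact.

\begin{lemma}\label{refl}
For $(\xi,a)$ in a compact subset of $\{c\xi>1,\ a>0\}$ and small $\epsilon$, the orbit of $(\xi,0)$ first returns to $\Pi$ transversally, at a point $R_\epsilon(\xi)$. This map is analytic in $(\xi,a,\epsilon)$ up to $\epsilon=0$, and
\begin{equation}
R_0(\xi)=\xi-\frac{2(c\xi-1)}{cb}\,b.\label{R0}
\end{equation}
\end{lemma}
\begin{proof}
With $t=\epsilon t'$ and $y=-\epsilon w$, the equations in $y<0$ are
\[
d\xi/dt'=-bw+\epsilon A\xi,\qquad dw/dt'=a(c\xi-1)-\epsilon aw .
\]
At $\epsilon=0$ we get $w=a(c\xi(0)-1)\Omega^{-1}\sin\Omega t'$, where $\Omega^2=a\,cb$. The zeros at $t'=0$ and $\pi/\Omega$ are simple. Between them $w$ is positive, with integral $2(c\xi(0)-1)/cb$. This gives Eq.~(\ref{R0}), and the implicit function theorem gives the rest.
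\end{proof}

Let $r,\ell$ and $r_+,\ell_+$ be right and left eigenvectors of $A$ for $\lambda$ and $s_+$, with $\ell r=\ell_+r_+=1$. The residues of the transfer function are
\begin{equation}
(cr)(\ell b)=p\,cb,\qquad (cr_+)(\ell_+b)=cb\,N(s_+)/D'(s_+).\label{res}
\end{equation}
Since $p>1/2$, we may normalize $cr=1$. Write $\xi=ur+z$ with $\ell z=0$. As long as $y>0$, the solution starting at $(ur+z,0)$ is
\begin{equation}
\xi(t)=ue^{\lambda t}r+e^{At}z,\qquad y(t)=y_s(t,z,a)-\frac{au}{a+\lambda}\bigl(e^{\lambda t}-e^{-at}\bigr),\label{flow}
\end{equation}
where
\[
y_s(t,z,a)=1-e^{-at}-a\int_0^te^{-a(t-t')}c\,e^{At'}z\,dt' .
\]
One branch of the unstable manifold of $S$ is $\xi=e^{\lambda t}\xi^-$, $y=1-e^{\lambda t}$ for $t\le0$, where $\xi^-=(1+\lambda/a)r$. It reaches $\Pi$ at $\xi^-$, and $c\xi^->1$. Suppressing the dependence on $\epsilon$, we define $\mu$ and $z^+$ by
\[
R_\epsilon(\xi^-)=\mu(a)\,r+z^+(a),\qquad \ell z^+=0 .
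\]

\begin{lemma}\label{hom}
For large $K_A$, $\mu$ has a simple zero $a_K=a_*+O(\epsilon)$. For $(z,a)$ near $(z^+(a_K),a_K)$, the function $y_s$ has positive slope at $t=0$, is positive for $t>0$, and tends to $1$. In particular, $S$ has a homoclinic orbit at $a=a_K$.
\end{lemma}
\begin{proof}
Equations (\ref{R0}) and (\ref{res}) give, at $\epsilon=0$,
\begin{equation}
R_0(\xi^-)=\xi^--\frac{2\lambda}{a\,cb}\,b,\qquad \mu=1+\frac\lambda a-\frac{2\lambda p}a=1-\frac{a_*}a.\label{mu}
\end{equation}
The zero $a_*$ is simple, so it continues analytically in $\epsilon$. At $\epsilon=0$ and $a=a_*$, superposing the two terms of $R_0(\xi^-)$ gives
\[
y_s=1-e^{\lambda t}+2\lambda g(t)=1-\gamma(t).
\]
This has slope $\lambda$ at $t=0$ and is positive for $t>0$ by (H3). For all nearby $(z,a)$ we have $y_s(0)=0$, and $y_s\to1$ uniformly as $t\to\infty$. The stated properties therefore persist. At $a=a_K$ the unstable branch returns with $u=0$, stays in $y>0$, and tends to $S$.
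\end{proof}

From now on $K_A$ is large and fixed, and $(z,a)$ is near $(z^+(a_K),a_K)$. Choose $\sigma'\in(\sigma,2\sigma)$ smaller than $a$ and than the decay rates of the nonleading stable modes of $A$. In the next lemma, each $O(\cdot)$ bound also holds for every partial derivative in $(\tau,z,a)$.

\begin{lemma}\label{ret}
Points $ur+z\in\Pi$ with small $u>0$ can be labeled by $(\tau,z)$, where $\tau$ is the time that the orbit then spends in saturation, and
\[
u=U(\tau,z,a)=e^{-\lambda\tau}\bigl[1+\lambda/a+O(e^{-\sigma\tau})\bigr].
\]
The return map $(\tau,z)\mapsto(\bar\tau,\bar z)$ is given by
\begin{equation}
U(\bar\tau,\bar z,a)=\mu(a)+F(\tau,z,a),\qquad \bar z=z^+(a)+G(\tau,z,a).\label{map}
\end{equation}
Here $F=\re[\Gamma(z,a)e^{s_+\tau}]+O(e^{-\sigma'\tau})$ and $G=O(e^{-\sigma\tau})$. The coefficient $\Gamma$ is analytic, and $\Gamma_0=\Gamma(z^+(a_K),a_K)\ne0$. All crossings of $\Pi$ are transversal.
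\end{lemma}
\begin{proof}
Solving $y(\tau)=0$ in Eq.~(\ref{flow}) gives $U=(1+\lambda/a)\,y_s(\tau)/(e^{\lambda\tau}-e^{-a\tau})$. This has the stated expansion, and $U_\tau<0$ for large $\tau$.

We check that $\tau$ is the first zero of $y$. On $[0,\tau/2]$, the difference $y-y_s$ vanishes at $0$ and tends to zero in $C^1$ as $\tau\to\infty$. So $y>0$ on $(0,\tau/2]$ by Lemma \ref{hom}. On $[\tau/2,\tau]$, the difference $y-(1-e^{\lambda(t-\tau)})$ vanishes at $\tau$ and tends to zero in $C^1$. So $y>0$ on $[\tau/2,\tau)$, and $\dot y(\tau)<0$.

Separating the modes $s_\pm$ in Eq.~(\ref{flow}), we find
\[
\xi(\tau)=\xi^-+2\re\bigl[(\ell_+z)e^{s_+\tau}\hat r\bigr]+O(e^{-\sigma'\tau}),\qquad \hat r=r_+-\frac{a+\lambda}{a+s_+}(cr_+)\,r .
\]
Applying $R_\epsilon$ and expanding about $\xi^-$ gives Eq.~(\ref{map}), with $\Gamma=2(\ell_+z)\,\ell R'_\epsilon(\xi^-)\hat r$.

It remains to evaluate $\Gamma$ at $\epsilon=0$, $a=a_*$, $z=z^+$. There $\ell R_0'=\ell-2pc$ and $2p=(a+\lambda)/\lambda$, so that
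\[
\ell R'_0\hat r=-\frac{(a+\lambda)s_+}{\lambda(a+s_+)}\,cr_+,\qquad \ell_+z^+=-\frac{2\lambda}{a\,cb}\,\ell_+b .
\]
By Eq.~(\ref{res}),
\begin{equation}
\lim_{K_A\to\infty}\Gamma_0=\frac{4(a_*+\lambda)s_+}{a_*(a_*+s_+)}\,\frac{N(s_+)}{D'(s_+)},
\end{equation}
which is nonzero by (H1).
\end{proof}

\subsection{Period Doubling and Chaos}
Choose $\theta_1$ so that $s_+\Gamma_0e^{j\omega\theta_1}=j|s_+\Gamma_0|$. Then $\theta_1$ is a simple zero of $\re[s_+\Gamma_0e^{j\omega\theta}]$, and
\begin{equation}
\re[\Gamma_0e^{j\omega\theta_1}]>0,\qquad \re[s_+^2\Gamma_0e^{j\omega\theta_1}]=-2\chi,\qquad \chi=\tfrac12\omega|s_+\Gamma_0|>0.\label{th}
\end{equation}

\begin{lemma}\label{quad}
For large integers $k$ there are affine changes from $(\tau,z,a)$ to $(X,Z,M)$ in which the map (\ref{map}) converges, as $k\to\infty$, to
\begin{equation}
\bar X=M-X^2,\qquad \bar Z=0.\label{Q}
\end{equation}
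The convergence holds with all derivatives on compact sets of $(X,Z,M)$. On such sets $a\to a_K$.
\end{lemma}
\begin{proof}
Put $\tau=\theta+2\pi k/\omega$ in the equations
\[
e^{\sigma\tau}F_\tau=0,\qquad z=z^++G,\qquad \mu+F-U=0 .
\]
As $k\to\infty$ they converge in $C^1$ to $\re[s_+\Gamma(z,a)e^{j\omega\theta}]=0$, $z=z^+(a)$ and $\mu(a)=0$. The limit system has the solution $(\theta_1,z^+(a_K),a_K)$, where its Jacobian is triangular and nonsingular. For large $k$ there is therefore a nearby solution. It gives a fixed point $(\tau_k,z_k)$ of the map, at a parameter $a_k$, with $F_\tau=0$.

Let $\alpha=e^{-\sigma\tau_k}$, $\beta=e^{-\lambda\tau_k}$ and $\rho=\beta/\alpha$. Since $\lambda/2<\sigma<\lambda$, both $\rho$ and $\alpha/\sqrt\beta$ tend to zero. Set
\[
\tau=\tau_k+\rho X,\qquad z=z_k+\rho\sqrt\beta\,Z,\qquad a=a_k+\rho\beta M .
\]
The second equation of (\ref{map}) gives $\bar Z=O(\sqrt\beta+\alpha/\sqrt\beta)\to0$.

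In the first equation, subtract the value at the fixed point and divide by $\rho\beta=\alpha\rho^2$. The left side tends to $-\Lambda\bar X$, where $\Lambda=\lambda(1+\lambda/a_K)$. On the right side there is no term linear in $X$. The terms of order three and higher in $X$ contribute $O(\rho)$, and the dependence of $F$ on $z$ and $a$ contributes $O(\alpha/\sqrt\beta)$. By Eq.~(\ref{th}), the right side tends to $\mu'(a_K)M-\chi X^2$. By Lemma \ref{ret}, these estimates hold with all derivatives. Solving for $\bar X$, we get $\bar X\to[\chi X^2-\mu'(a_K)M]/\Lambda$. Taking $-\chi X/\Lambda$ and $\chi\mu'(a_K)M/\Lambda^2$ as the new $X$ and $M$ gives Eq.~(\ref{Q}).
\end{proof}

We now use three known facts. They hold for every smooth one parameter family of embeddings that is sufficiently close to (\ref{Q}), together with finitely many derivatives, on a fixed large box in $(X,Z,M)$.
\begin{itemize}
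\item[(i)] There is a horseshoe for $M$ near $6$. Indeed, $6-X^2$ maps each of the two intervals $\sqrt2\le|X|\le\sqrt{10}$ onto $[-4,4]$ with expansion at least $2\sqrt2$, while $Z$ is contracted. The usual cone criterion applies (see Palis \& Takens [1993]).
\item[(ii)] There are $n$ successive supercritical period doublings, the required closeness depending on $n$. In the family $M-X^2$, each doubling of the principal cascade is supercritical because the Schwarzian derivative is negative, and the multiplier crosses $-1$ with nonzero speed (Douady \& Hubbard [1984--85]). Finitely many such bifurcations persist, along with the stable branches joining them.
\item[(iii)] There is a strange attractor for a set of $M$ near $2$ of positive Lebesgue measure. This is the theorem of Viana [1993] on quadratic-like families in any dimension, which extends Benedicks \& Carleson [1991] and Mora \& Viana [1993].
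\end{itemize}

Fix $k$ so large that the family in Lemma \ref{quad} is within half the required distance of (\ref{Q}) and its parameter range lies in $I$. The orbit segments that define this family form a compact set and cross $\Pi$ transversally. By the Remarks in Sec.~2.3, the return map of the full system (\ref{sc}) is within the required distance for all small $h>0$. This proves (c), (d) and the existence of the horseshoe in (b).

The local invariant manifolds of $S$ in Eq.~(\ref{sc}) depend smoothly on $(a,h)$. At $h=0$ their splitting on $\Pi$ is $\mu(a)$, whose simple zero persists for small $h$. This completes (b). All these sets are bounded in $(\xi,y)$ uniformly in $h$, so they lie within $O(h)$ of $S_o$ in the original variables.

\subsection{Multiple Attractors}
Let $\eta$ vary in a small interval about $\eta_0$ on which $\nu=\sigma/\lambda$ is strictly monotone. The simple zero of $\mu$ continues to $a_K(\eta)$, and the estimates of Lemma \ref{ret} are uniform in $\eta$. We set $a=a_K(\eta)$, so that $\mu=0$. Following Ovsyannikov \& Shilnikov [1987], we look for cycles that make two rounds of the homoclinic loop.

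\begin{lemma}\label{many}
Every subinterval $J$ contains values of $\eta$ at which the map (\ref{map}) has an exponentially stable orbit of period two, with saturation times as large as desired.
\end{lemma}
\begin{proof}
We seek points $(\tau_1,z_1)$ and $(\tau_2,z_2)$, and let the superscripts $(1)$ and $(2)$ denote evaluation at them. Put $\tau_1=\theta+2\pi k_1/\omega$ and $\tau_2=\theta'+2\pi k_2/\omega$, with $k_1\ge k_2$. Take $\theta$ near $\theta_1$, and $\theta'$ near a zero $\theta_2$ of $\re[\Gamma_0e^{j\omega\theta'}]$. Then $|F^{(2)}_\tau|$ is of exact order $e^{-\sigma\tau_2}$, so $F_z^{(2)}/F_\tau^{(2)}$ is bounded, as are its derivatives. Consider
\begin{equation}
\begin{gathered}
z_2=z^++G^{(1)},\qquad z_1=z^++G^{(2)},\qquad F^{(2)}=U^{(1)},\\
F^{(1)}_\tau=\Bigl(U^{(2)}_z-U^{(2)}_\tau F^{(2)}_z/F^{(2)}_\tau\Bigr)G^{(1)}_\tau .
\end{gathered}\label{two}
\end{equation}
The last equation is imposed to make the orbit stable. Multiply it by $e^{\sigma\tau_1}$, and multiply the third by $e^{\sigma\tau_2}$. As $k_2\to\infty$, the system converges in $C^1$, uniformly in $\eta$ and $k_1\ge k_2$, to
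\[
z_1=z_2=z^+,\qquad \re[\Gamma(z_2,a)e^{j\omega\theta'}]=0,\qquad \re[s_+\Gamma(z_1,a)e^{j\omega\theta}]=0 .
\]
This has a nonsingular solution with $\theta=\theta_1$ and $\theta'=\theta_2$. Hence Eq.~(\ref{two}) has a nearby solution that is continuous in $\eta$.

The two points form a periodic orbit if also $F^{(1)}=U^{(2)}$. Both sides are positive by Eq.~(\ref{th}), and
\[
\log\bigl(F^{(1)}/U^{(2)}\bigr)=\frac{2\pi\lambda}{\omega}\bigl(k_2-\nu(\eta)k_1\bigr)+O(1).
\]
Let $k_1\to\infty$, with $k_2/k_1$ tending to an interior point of $\nu(J)$. This expression then takes both signs on $J$, so it vanishes at some $\eta\in J$.

For stability, put $\alpha_i=e^{-\sigma\tau_i}$ and $\beta_i=e^{-\lambda\tau_i}$. Since $F^{(1)}=U^{(2)}$, the numbers $\alpha_1$ and $\beta_2$ are of the same order. We differentiate Eq.~(\ref{map}) along the orbit.

A unit variation of $\tau_1$ changes $z_2$ by $G^{(1)}_\tau$. By the last equation of (\ref{two}), it changes $\tau_2$ by $-F^{(2)}_zG^{(1)}_\tau/F^{(2)}_\tau$. Both changes are $O(\alpha_1)$, and their effects on $F^{(2)}$ cancel. After the second step, the variations of $z$ and $\tau$ are therefore $O(\alpha_1\alpha_2)$.

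A unit variation of $z_1$ changes $(\tau_2,z_2)$ by $O(1)$. After the second step it changes $z$ by $O(\alpha_2)$ and $\tau$ by $O(\alpha_2/\beta_1)$. The Jacobian of the second iterate thus has the block form
\[
\begin{pmatrix}O(\alpha_1\alpha_2)&O(\alpha_2/\beta_1)\\ O(\alpha_1\alpha_2)&O(\alpha_2)\end{pmatrix}.
\]
Since $\alpha_i=\beta_i^\nu$, the product of the off-diagonal bounds has order
\[
\alpha_1\alpha_2^2/\beta_1\asymp\beta_1^{\,\nu+2\nu^2-1}=\beta_1^{(2\nu-1)(\nu+1)},
\]
which tends to zero because $\nu>1/2$. After a rescaling of $z$, all four blocks tend to zero. So do the multipliers.
\end{proof}

A cycle given by Lemma \ref{many} persists on an open subinterval of $J$. Applying the lemma there gives a second stable cycle, with a longer period. After $n$ steps we have $n$ distinct stable cycles at one value of $\eta$. They cross $\Pi$ transversally, so all of them persist for small $h>0$. The argument of Sec.~3.1 also holds for $\eta$ near $\eta_0$. This proves (e) and completes the proof of Theorem \ref{main}.

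\subsection{One Axis Model}
At the equilibrium of Theorem \ref{three}, both generator models have $v_q=5+x_di_d$ and $v_d=-x_qi_q$. The first equation of (\ref{net}) becomes
\[
1.91i_q+0.02i_d=0.864,\qquad 0.02i_q-1.99i_d=4.748 .
\]
Thus $i_q=0.477289$, $i_d=-2.381133$ and $V_t=1.1002$. The power balances determine $P_m=2.2955$, $P_{ld}=1.6124$ and $Q_{ld}=0.0816$.

The polynomials $D$ and $N$ have rational coefficients and follow by elimination from the linearized equations in Appendix B. The decimals shown here and below are rounded. For the one axis model,
\begin{align*}
D&=(s-1.2955)(s^2+1.6582s+23.918)(s+4.1557)(s+106.38),\\
N&=(s^2+0.647s+69.13)(s+5.683)(s+108.68).
\end{align*}
These give the first row of Table 1. Conditions (H1), (H2) and (H4) can be read from the factors and the table.

\begin{table}[htbp]
\centering
\caption{Quantities entering the conditions}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}\hline
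Model&$cb$&$\lambda$&$\sigma$&$\omega$&$\sigma/\lambda$&$p$&$a_*$&$\Sigma_D-\Sigma_N$\\\hline
One axis&0.093&1.2955&0.829&4.820&0.640&3.376&7.452&$4.11$\\\hline
Two axis&0.090&1.2046&0.799&5.200&0.663&3.170&6.432&$-4.99$\\\hline
\end{tabular}
\end{table}

For (H3), partial fractions give
\begin{equation}
e^{\sigma t}\gamma(t)=0.1605\cos\omega t+0.6695\sin\omega t+0.5496e^{-3.327t}+0.2905e^{-6.623t}-0.00056e^{-105.6t}.\label{g1}
\end{equation}
It suffices to show that the right side is less than $1+\sigma t$ for $t>0$. Let $t_1=0.16$, so that $1+\sigma t_1>1.13$.

On $(0,t_1]$ we use $\cos\omega t\le1$, $\sin\omega t\le\omega t$ and, in the last term, $-e^{-\zeta}\le\zeta-1$. This gives a convex upper bound $\phi(t)$, with $\phi(0)=\gamma(0)=1$ exactly and $\phi(t_1)=1.109<1+\sigma t_1$. By convexity, $\phi(t)<1+\sigma t$ on $(0,t_1]$.

For $t\ge t_1$, the oscillating part has amplitude $0.689$, and the positive exponentials sum to at most $0.424$. The total is less than $1.12$, which proves (H3).

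Finally, $D$ is affine in $d$. Its derivative with respect to $d/2H$ is $sD_1(s)$, where
\[
D_1=s^3+110.89s^2+342.24s-8.23 .
\]
A simple root $s$ moves at the rate $-sD_1(s)/D'(s)$. The resulting rates are $-0.050$ for $\lambda$ and $+0.44$ for $\sigma$. Hence $\sigma/\lambda$ has a positive derivative with respect to $d$.

\subsection{Two Axis Model}
In this case,
\begin{align*}
D&=(s-1.2046)(s^2+1.5977s+27.675)(s+2.8153)(s+5.3843)(s+141.39),\\
N&=(s^2+0.747s+68.80)(s^2+10.083s+24.996)(s+134.16).
\end{align*}
Together with the second row of Table 1, these give (H1), (H2) and (H4). In place of Eq.~(\ref{g1}) we have
\begin{align*}
e^{\sigma t}\gamma(t)={}&0.0439\cos\omega t+0.5029\sin\omega t+0.6653e^{-2.016t}\\
&+0.0763e^{-4.585t}+0.2136e^{-5.633t}+0.0009e^{-140.6t}.
\end{align*}
Now $1+\sigma t_1>1.127$. The convex bound has $\phi(t_1)=1.068$, and the bound for $t\ge t_1$ is $0.505+0.606<1.12$. So (H3) follows as before. Further,
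\[
D_1=s^4+149.97s^3+1089.3s^2+1833.3s-42.9,
\]
and the rates are $-0.041$ for $\lambda$ and $+0.46$ for $\sigma$. This completes the proof of Theorem \ref{three}.

\section{Discussions}
Theorem \ref{main} gives a precise meaning to the statement that the limiter induces chaos. The attractors occupy a region which, at the same parameter values and without the limiter, belongs entirely to the basin of the operating point. The mechanism has two stages. While the field voltage is at its ceiling, the system drifts away along the unstable mode $\lambda$ and the oscillatory mode $s_\pm$ decays. The regulator then leaves the ceiling briefly, cancels the drift, and excites the oscillation again. The phase of this oscillation determines the length of the next stay at the ceiling. An eigenvalue study of $S_o$ gives no warning of this behavior.

Kavasseri \& Padiyar [2001] found a stable equilibrium coexisting with a stable cycle near a Hopf bifurcation that became subcritical when their smooth limiter was added. A hard limiter does not alter the vector field near an unsaturated equilibrium, so it cannot change the type of a Hopf bifurcation there. Part (e) establishes multiple attractors for the hard limiter itself, and shows that their number has no bound. In that study the two axis model was chaotic even without the limiter, and no chaos was reported for the one axis model with limiter. Theorem \ref{three} gives chaos due to the limiter alone in both models. It uses the same machine, lines, dynamic load and ceiling, with our own choice of constant power load, input power and regulator settings.

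The result is asymptotic in $K_A$ and $h$. We have not estimated how large the gain or how small $h$ must be, and the windows in $T_A$ may be narrow. In particular, we do not certify the attractor computed in that study for $K_A=200$ and $T_A=0.05$. Non-windup limiters are not covered. On the other hand, the conditions involve only one transfer function. They can be tested in the same way for a generator in a multimachine system whose other limits are inactive.

\section{Conclusions}
A hard excitation limit has been proved to create horseshoes, period doubling sequences of any length, strange attractors and any prescribed number of stable limit cycles beside a stable operating point. These are organized by a homoclinic orbit which, in the limit of high gain, occurs at
\[
T_A=\frac1{\lambda\,[\,2N(\lambda)/D'(\lambda)-1\,]} .
\]
The theory applies in any dimension and covers both versions of the three node system. Explicit bounds on the gain and on the distance from the ceiling remain to be found.

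\bigskip\noindent{\bf References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Arneodo A., Coullet P. and Tresser C. [1982] ``Oscillators with chaotic behavior: An illustration of a theorem by Shil'nikov,'' {\em J. Stat. Phys.} {\bf 27}, 171--182.
\item Benedetti L. I., Preece R. and Papadopoulos P. N. [2026] ``Bifurcation analysis of sub-synchronous oscillations related to grid-forming converter inner controllers,'' arXiv:2607.18894.
\item Benedicks M. and Carleson L. [1991] ``The dynamics of the H\'enon map,'' {\em Ann. Math.} {\bf 133}, 73--169.
\item di Bernardo M., Budd C. J., Champneys A. R. and Kowalczyk P. [2008] {\em Piecewise-smooth Dynamical Systems}, Springer, London.
\item Dobson I. and Lu L. [1992] ``Voltage collapse precipitated by the immediate change in stability when generator reactive power limits are encountered,'' {\em IEEE Trans. Circuits Syst. I} {\bf 39}, 762--766.
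\item Douady A. and Hubbard J. H. [1984--85] {\em \'Etude dynamique des polyn\^omes complexes}, I and II, Publ. Math. d'Orsay.
\item Glendinning P. [2018] ``Shilnikov chaos, Filippov sliding and boundary equilibrium bifurcations,'' {\em Eur. J. Appl. Math.} {\bf 29}, 757--777.
\item Ji W. and Venkatasubramanian V. [1996] ``Hard-limit induced chaos in a fundamental power system model,'' {\em Int. J. Electr. Power Energy Syst.} {\bf 18}, 279--295.
\item Kavasseri R. G. and Padiyar K. R. [2001] ``Analysis of bifurcations in a power system model with excitation limits,'' {\em Int. J. Bifurcation and Chaos} {\bf 11}, 2509--2516 (posted on arXiv in 2004).
\item Kopell N. and Washburn R. B. [1982] ``Chaotic motions in the two-degree-of-freedom swing equations,'' {\em IEEE Trans. Circuits Syst.} {\bf 29}, 738--746.
\item Llibre J., Ponce E. and Teruel A. E. [2007] ``Horseshoes near homoclinic orbits for piecewise linear differential systems in $\mathbb R^3$,'' {\em Int. J. Bifurcation and Chaos} {\bf 17}, 1171--1184.
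\item Mora L. and Viana M. [1993] ``Abundance of strange attractors,'' {\em Acta Math.} {\bf 171}, 1--71.
\item Ovsyannikov I. M. and Shilnikov L. P. [1987] ``On systems with a saddle-focus homoclinic curve,'' {\em Math. USSR Sbornik} {\bf 58}, 557--574.
\item Palis J. and Takens F. [1993] {\em Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations}, Cambridge University Press.
\item Reddy P. B. and Hiskens I. A. [2005] ``Limit-induced stable limit cycles in power systems,'' {\em Proc. IEEE PowerTech}, St. Petersburg.
\item Shilnikov L. P. [1970] ``A contribution to the problem of the structure of an extended neighborhood of a rough equilibrium state of saddle-focus type,'' {\em Math. USSR Sbornik} {\bf 10}, 91--102.
\item Simpson D. J. W. [2016] ``The instantaneous local transition of a stable equilibrium to a chaotic attractor in piecewise-smooth systems of differential equations,'' {\em Phys. Lett. A} {\bf 380}, 3067--3072.
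\item Tang H., Champneys A. and Simpson D. [2024] ``Bifurcation analysis of multiple limit cycles created in boundary equilibrium bifurcations in hybrid systems,'' arXiv:2412.06911.
\item Viana M. [1993] ``Strange attractors in higher dimensions,'' {\em Bol. Soc. Brasil. Mat.} {\bf 24}, 13--62.
\end{list}

\section*{Appendix A}
The data are those of Kavasseri \& Padiyar [2001]. The line admittances listed there are rounded values of the ones below.
\begin{itemize}
\item Network: $1/\hat Y_1=0.02+j0.2$, $1/\hat Y_2=0.06+j0.6$.
\item Generator: $x_d=1.79$, $x_q=1.71$, $x'_d=0.169$, $x'_q=0.23$, $T'_{do}=4.3$, $T'_{qo}=0.85$, $H=2.894$, $\omega_B=377$, $d=0.05$.
\item Load: $P_o=0.4$, $Q_o=0.8$, $p_1=0.24$, $p_2=1.7$, $p_3=0.2$, $q_1=-0.02$, $q_2=-1.866$, $q_3=1.4$.
\item Limiter: $\bar E=5$.
\end{itemize}

\section*{Appendix B}
Let $P_1+jQ_1=V_Le^{-j\psi}(i_q-ji_d)$ and $L(s)=(5.788s^2+0.05s)/377$. Linearizing Eqs.~(\ref{gen}) and (\ref{net}) at the equilibrium of Theorem \ref{three} gives
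\begin{align*}
\Delta v_q&=-0.864\Delta\psi+0.28\Delta V_L+0.02\Delta i_q-0.2\Delta i_d,\\
\Delta v_d&=-0.252\Delta\psi-0.96\Delta V_L+0.2\Delta i_q+0.02\Delta i_d,\\
\Delta P_1&=0.187667\Delta\psi+2.419528\Delta V_L+0.252\Delta i_q-0.864\Delta i_d\\
&=(1.485149+0.24s)\Delta\delta_L+(0.332013+1.7s)\Delta V_L,\\
\Delta Q_1&=-2.177576\Delta\psi+0.208519\Delta V_L-0.864\Delta i_q-0.252\Delta i_d\\
&=-(0.148515+0.02s)\Delta\delta_L+1.974132\Delta V_L,\\
0&=L(\Delta\psi+\Delta\delta_L)+\Delta P_1+0.019092\Delta i_q-0.095245\Delta i_d,\\
\Delta E_{fd}&=(1+4.3s)\Delta E'_q-1.621\Delta i_d,\qquad \Delta v_q=\Delta E'_q+0.169\Delta i_d,\\
0&=(\Delta v_d+1.71\Delta i_q)+T'_{qo}s\,(\Delta v_d+0.23\Delta i_q).
\end{align*}
The output is $V_t\Delta V_t=0.737772\Delta v_q-0.816165\Delta v_d$.

For the one axis model, eliminate the currents, and then eliminate $\Delta V_L$ by the reactive power balance. The swing, real power and field equations become $\mathcal M_1(\Delta\psi,\Delta\delta_L,\Delta E'_q)^T=(0,0,\Delta E_{fd})^T$, with output row $o_1$, where
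\begin{gather*}
\mathcal M_1=\begin{pmatrix}
L+1.169406&L+0.111816+0.015058s&3.101224\\
1.136568+1.226440s&-1.389896-0.332778s-0.0142215s^2&2.769324-0.467914s\\
4.700496&-0.079109-0.010653s&5.039949+4.3s\end{pmatrix},\\
o_1=(-0.641105,\ \ 0.048948+0.0065916s,\ \ 0.656527).
\end{gather*}
Then $D$ is proportional to $\det\mathcal M_1$, and $N$ is proportional to the same determinant with its last row replaced by $o_1$:
\begin{align*}
D&=s^5+110.900s^4+503.953s^3+2535.76s^2+6199.29s-13699.1,\\
N&=s^4+115.009s^3+760.71s^2+8304.9s+42695 .
\end{align*}

The same elimination with $0.23$ in place of $1.71$ gives
\begin{gather*}
\mathcal M_2=\begin{pmatrix}
L+1.356540&L+0.083123+0.011194s&2.947597\\
1.288133+0.962025s&-1.413135-0.295366s-0.0087619s^2&2.644898-0.250844s\\
4.539648&-0.054447-0.007332s&5.171996+4.3s\end{pmatrix},\\
o_2=(-0.451878,\ \ 0.019934+0.0026845s,\ \ 0.501183).
\end{gather*}
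The pivots removed in the two eliminations are $0.70519\times2.390739$ and $0.15907\times3.880431$, respectively. The ratio of the second to the first, multiplied by $T'_{qo}=0.85$, is $0.311207$. The full determinant is linear in the row containing $T'_{qo}$. For the two axis model, $D$ is therefore proportional to $\det\mathcal M_1+0.311207\,s\det\mathcal M_2$, and $N$ is formed in the same way:
\begin{align*}
D&=s^6+149.982s^5+1259.04s^4+6423.5s^3+26098.8s^2+16034.2s-71448,\\
N&=s^5+144.988s^4+1554.25s^3+14306.2s^2+97293s+230718 .
\end{align*}
In both models, $D_1$ is the coefficient of $L$ in the determinant, made monic.

\end{document}
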